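\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Unip}{Unip}
\DeclareMathOperator{\SL}{SL}

\title{Constant Swap Coboundary Expansion via Self-Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
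Dikstein, Oppenheim and Valentiner-Branth \cite{DOV26} recently proved that congruence Kac--Moody--Steinberg (KMS) complexes of type $A$ have $r$-swap coboundary expansion $\Omega(r^{-34})$, once the dimension and the field size exceed a polynomial in $r$. We give a short proof of their theorem. It also gives a stronger bound: the expansion is at least an absolute constant, a possibility left open in their paper.

The proof needs no Dehn functions, word reductions or colored faces complexes. We reveal $O(r^2)$ vertices, after which the faces of a random triangle are nearly independent, and then forget these vertices one at a time. A self-correction lemma keeps the losses of these steps from compounding.
\end{abstract}

\section{Introduction}
Many uses of high-dimensional expanders (HDXs) come down to assembling one global object from local pieces that are mostly consistent. For agreement tests with small acceptance probability, and for the PCPs built on them, the property that permits this is swap coboundary expansion \cite{BM23,DD23a,BMVY25}. It is coboundary expansion of an auxiliary complex whose vertices are the $r$-dimensional faces of the original one. The difficulty is to control the expansion constant as $r$ grows.

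Until recently, the best bounds for bounded-degree complexes had the form $\exp(-O(\sqrt r))$ \cite{DDL24,BLM24}. Dikstein, Oppenheim and Valentiner-Branth \cite{DOV26} obtained $\Omega(r^{-34})$ for KMS complexes, by studying the word problem in groups of unipotent matrices. In this work we reprove their theorem by elementary probabilistic arguments, and remove the dependence on $r$ from the bound.

\subsection{Definitions and our results}
Let $Y$ be a weighted simplicial complex, let $(s_1,s_2,s_3)$ be a random ordered triangle of $Y$, and let $\Lambda$ be a group. A \emph{cochain} assigns an element $f(s,s')\in\Lambda$ to each directed edge, with $f(s',s)=f(s,s')^{-1}$. Put
\begin{align*}
\err(f)&=\Pr[f(s_1,s_2)f(s_2,s_3)f(s_3,s_1)\neq 1],\\
\dist(f)&=\min_{g:Y(0)\to\Lambda}\Pr[f(s_1,s_2)\neq g(s_1)^{-1}g(s_2)].
\end{align*}
We call $Y$ a \emph{$\beta$-coboundary expander over $\Lambda$} if $\beta\dist(f)\leq\err(f)$ for every cochain $f$.\footnote{Inverting $f$ and $g$ pointwise gives the convention of \cite{DOV26}. The formal definition there also asks for a lower bound on the Cheeger constant $h^0$, which we verify in Section~\ref{sec:finish}.}

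The \emph{faces complex} $F^rX$ of a complex $X$ has the $r$-faces of $X$ as its vertices. To sample a triangle of $F^rX$, take a uniformly random top face of $X$ and three uniformly random disjoint subsets of it, each of size $r+1$.

\begin{definition}[Swap coboundary expander]
$X$ is an \emph{$(r,\beta,m)$-swap coboundary expander} if $F^rX$ is a $\beta$-coboundary expander over $\mathrm{Sym}_m$.
\end{definition}

\begin{theorem}[Main]\label{thm:main}
Let $r\geq0$, let $q\geq10^{40}(r+1)^6$ be a power of a prime $p$, and let $d\geq10^{40}(r+1)^5$. Let $X$ be a congruence KMS complex of type $A_d$ over $\F_q$. Then $F^rX$ is a $10^{-26}$-coboundary expander over every group with no element of order $p$. In particular, $X$ is an $(r,10^{-26},m)$-swap coboundary expander for all $1\leq m<p$.

For fixed $q$ and $d$, these complexes have arbitrarily many vertices, each vertex lies in $q^{d(d+1)/2}$ top faces, and each complex is a $\frac1{\sqrt q-1}$-one-sided local spectral expander.
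\end{theorem}

This contains \cite[Theorem 1.1]{DOV26}, with a constant in place of $\Omega(r^{-34})$. As in that theorem, $d$ may be arbitrarily large compared with $q$. The same bound holds for every skeleton of $X$ of dimension at least $3r+2$, whose faces complex has the same random triangle. Thus Theorem~\ref{thm:main} can serve as the input to the applications to locally testable codes and PCPs described in \cite{DOV26}. We have not tried to optimize the constants.

\subsection{Proof overview}
Let $x=(x_0,\dots,x_d)$ be a random top face, indexed by colors. Suppose that we reveal the vertices whose colors lie in a set $S$. This set cuts the colors into intervals, called bins, and different bins are conditionally independent. If every bin is shorter than a small multiple of $d/r^2$, then $s_1$ usually shares no bin with $s_2$ or $s_3$. It is then nearly independent of them, and a cochain $f$ with small error is explained on most edges by $g(s)=f(o,s)$, for a random face $o$. To reach this situation we need to reveal only $O(r^2)$ vertices.

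We then forget the revealed vertices one at a time. A standard gluing argument does this at the cost of a constant factor per vertex, which alone would give the useless bound $\exp(-O(r^2))$. Two observations remove the loss.
\begin{enumerate}
\item \emph{Self-correction.} Whatever has been revealed, $\dist(f)\leq1/24$ already implies $\dist(f)\leq14\err(f)$. So the gluing step only has to keep the distance below $1/24$. After that, its constant is forgotten.
\item \emph{Concentration.} Revealing one more vertex almost never changes $\err(f)$ by more than a tiny amount. So the range of errors for which the induction works shrinks by a tiny additive term at each step, and not by a factor.
\end{enumerate}
The only geometry used in a gluing step is that two generic points span a line and three span a plane.

This handles the vertex links of $X$. One more gluing step passes to $X$, and for it we need $X$ itself to be a coboundary expander. Here we invoke two known results, a local-to-global theorem and the vanishing of $H^1(X,\Lambda)$. Both are also inputs to \cite{DOV26}, and we use them only for $r=0$.

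\subsection{Related works}
Swap coboundary expansion originates in \cite{BM23,DD23a}. Dikstein and Dinur \cite{DD23c} proved a bound of $\exp(-O(r))$ for general complexes with expanding links, and $\exp(-O(\sqrt r))$ for spherical buildings. Subexponential bounds for other complexes appear in \cite{DDL24,BLM24,OS25,HR26}. The closest work is \cite{DOV26}, from which we take the product structure along bins. The proof there combines a reduction to colored faces complexes, a color sampling lemma, a passage from Dehn functions to cones, a linear Dehn bound for block matrices, and a direct product lemma for Dehn functions. We use none of these.

Each of our lemmas is a variant of a known tool, and we prove the variants we need. Self-correction is the expansion of small minimal cochains, due to Kaufman, Kazhdan and Lubotzky \cite{KKL16}, and to Kaufman and Mass \cite{KM21} for general groups. Gluing is a form of the decomposition of Gotlib and Kaufman \cite{GK22}, as abstracted in \cite{DD23c}. The argument with points, lines and planes is an instance of Gromov's cone method \cite{Gro10}; cones of bounded size for color restrictions of buildings appear in \cite{DD23b}. The correlation bounds use a Fourier computation in the style of \cite{OP22}, one step of trickling down \cite{Opp18,DD19}, and a crude form of the swap walk bounds of \cite{DD19,AJT19}. Our contribution is the induction of Proposition~\ref{prop:links}. Its shape, an induction on restrictions in which a separate analysis of small distances stops the losses from compounding, recalls the optimal analysis of the Reed--Muller test in \cite{BKSSZ10}.

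\subsection{Open questions}
It is asked in \cite{DOV26} whether the expansion tends to $1$ as $q$ and $d$ grow, and whether there is a strong black-box reduction from swap coboundary expansion to ordinary coboundary expansion. We settle neither question. Regarding the second, our self-correction and gluing lemmas use only spectral information, but the base of the induction needs the independence of the bins.

\subsection{Organization of this paper}
Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:main} states four lemmas and derives Theorem~\ref{thm:main} from them. The lemmas are proved in Sections~\ref{sec:corr}--\ref{sec:plp}. Appendix~\ref{app:vanish} recalls why the cohomology vanishes.

\section{Preliminaries}\label{sec:prelim}
We write $[d]=\{0,\dots,d\}$ and $n=d+1$. All probability spaces are finite.

\subsection{Complexes and cochains}
For us, a weighted complex is specified by its random triangle: a random triple of distinct vertices whose law is invariant under permutations. We extend cochains by $1$ to pairs that are not edges. A triangle is \emph{violated} if $f(s_1,s_2)f(s_2,s_3)f(s_3,s_1)\neq1$; this does not depend on the order of its vertices. A function $g$ \emph{explains} the edge $(s,s')$ if $g(s)f(s,s')=g(s')$.

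A complex $X$ of dimension $d$ is a \emph{$\lambda$-one-sided local spectral expander} if, for each face $\sigma$ with $0\leq|\sigma|\leq d-1$, the weighted graph of the link $X_\sigma$ has second eigenvalue at most $\lambda$.

\subsection{Correlation}
The \emph{correlation} $\rho(A;B)$ of two random variables is the least $\rho\geq0$ such that
\[\Cov(\phi(A),\psi(B))\leq\rho\sqrt{\Var\phi(A)\,\Var\psi(B)}\]
for all real functions $\phi,\psi$. Equivalently, $\Var\E[\phi(A)\mid B]\leq\rho^2\Var\phi(A)$ for all $\phi$. Thus $\rho^2$ is the second eigenvalue of the two-step walk $A\to B\to A'$. We write $\rho(A;B\mid W)$ for the largest correlation conditioned on a value of $W$. We often use the identity
\begin{equation}\label{eq:totalcov}
\Cov(\phi,\psi)=\Cov\bigl(\E[\phi\mid W],\E[\psi\mid W]\bigr)+\E\Cov(\phi,\psi\mid W).
\end{equation}

\begin{lemma}[Plurality]\label{lem:plur}
Suppose that $\rho(A;B)\leq1/2$. Let $\phi,\psi$ be functions into any set, and let $\gamma$ be a most likely value of $\phi(A)$. Then $\Pr[\phi(A)\neq\gamma]\leq3\Pr[\phi(A)\neq\psi(B)]$.
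\end{lemma}
\begin{proof}
Fix a value $z$. If the indicators of $\phi(A)=z$ and $\psi(B)=z$ have standard deviations $a$ and $b$, then their difference has second moment at least $a^2+b^2-ab\geq\frac34a^2$. Sum over $z$, writing $p_z=\Pr[\phi(A)=z]$. This gives $2\Pr[\phi(A)\neq\psi(B)]\geq\frac34\sum_zp_z(1-p_z)\geq\frac34(1-p_\gamma)$.
\end{proof}

\subsection{KMS complexes}\label{sec:kms}
We recall the construction of \cite{GV25}. Let $Q\in\F_q[t]$ be irreducible of degree at least $2$, and let $G=\SL_n(\F_q[t]/(Q))$. Write $e_{i,j}(a)$ for an elementary matrix. The group $G$ is generated by the subgroups
\[U_0=\{e_{n,1}(at):a\in\F_q\},\qquad U_i=\{e_{i,i+1}(a):a\in\F_q\}\quad(1\leq i\leq d).\]
Let $H_i=\langle U_j:j\neq i\rangle$. The \emph{congruence KMS complex} $X$ has the cosets of $H_i$ as its vertices of \emph{color} $i$, and the sets $\{wH_0,\dots,wH_d\}$, $w\in G$, as its top faces. Throughout, $w$ is uniform in $G$, $x_i=wH_i$, and $x_S=\{x_i:i\in S\}$.

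Conjugation by the matrix that sends $e_j\mapsto e_{j+1}$ for $j<n$ and $e_n\mapsto t^{-1}e_1$ permutes the $U_i$ cyclically. So we may \emph{rotate} the colors whenever convenient.

Let $\Unip_m$ be the group of upper unitriangular $m\times m$ matrices over $\F_q$. Let $V_j\subseteq\F_q^m$ be the span of the first $j$ rows of a uniform element of $\Unip_m$. Call a $j$-dimensional subspace \emph{transversal} if it projects onto the first $j$ coordinates. By row reduction, $\Unip_m$ acts transitively on the flags of transversal subspaces of given dimensions. Hence, for every $J$, the flag $(V_j)_{j\in J}$ is uniform among such flags.

If $S=\{0=a_0<\dots<a_\ell\}\subseteq[d]$, put $a_{\ell+1}=n$. The \emph{bins} of $S$ are the integer intervals $[a_i,a_{i+1})$, which partition $[d]$. The following description of the links is standard.

\begin{fact}\label{fact:bins}
Let $0\in S$, and condition on any value of $x_S$. The restrictions of $x$ to different bins are independent. On a bin $[a,a+m)$, the vertices $(x_{a+j})_{0\leq j<m}$ can be identified with the random flag $(V_j)_{0\leq j<m}$ in $\F_q^m$.
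\end{fact}
\begin{proof}
We have $H_0=\Unip_n$. For $i\geq1$, the group $H_i$ consists of the matrices $\left(\begin{smallmatrix}A&0\\tB&C\end{smallmatrix}\right)$ with $A\in\Unip_i$, $C\in\Unip_{n-i}$ and $B$ a matrix over $\F_q$. Since $\deg Q\geq2$, it follows that $\bigcap_{a\in S}H_a$ is a block diagonal product, with one factor $\Unip_m$ for each bin of size $m$. Given $x_S$, we can write $w=w_0y^{-1}$ with $w_0$ fixed and $y$ uniform in this product. Two elements $y,y'$ give the same vertex $x_{a+j}$ exactly when $y'y^{-1}\in H_{a+j}$. This says that, in the block of the bin $[a,a+m)$, the first $j$ rows of $y$ and of $y'$ have the same span.
\end{proof}

\subsection{Previous results}
We quote two theorems. The first is the local-to-global theorem of \cite{KKL16,EK16}, in the quantitative form of Dikstein and Dinur.

\begin{theorem}[{\cite[Theorem 1.2]{DD23b}, for $1$-cochains}]\label{thm:ltg}
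Let $X$ be a $\lambda$-one-sided local spectral expander of dimension at least $3$, let $\Lambda$ be any group, and let $0<\beta\leq1-\lambda$. Suppose that all vertex links of $X$ are $\beta$-coboundary expanders over $\Lambda$. Then for every cochain $f$ there is a cochain $f'$ with $\err(f')=0$ and
\[\Bigl(\frac{\beta^2}{24}-e\lambda\Bigr)\Pr[f\neq f'\text{ on a random edge}]\leq\err(f).\]
\end{theorem}
The statement in \cite{DD23b} also assumes that edge links have Cheeger constant at least $\beta$. This follows from $\beta\leq1-\lambda$.

\begin{theorem}[\cite{OV25}, following \cite{KOW25}]\label{thm:vanish}
Let $d\geq3$, let $q\geq5$ be a power of $p$, and let $\Lambda$ have no element of order $p$. Then $H^1(X,\Lambda)$ is trivial for the congruence KMS complex $X$. That is, $\err(f)=0$ implies $\dist(f)=0$.
\end{theorem}
Appendix~\ref{app:vanish} recalls the short derivation of this from classical theorems. It shows that $q$ need not be odd, or large in terms of $d$.

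\section{Proof of the Main Theorem}\label{sec:main}
From now on $k=r+1$, $q\geq10^{40}k^6$ and $d\geq10^{40}k^5$. The group $\Lambda$ is arbitrary until Section~\ref{sec:finish}.

Fix a \emph{pool} $\mathcal C\subseteq[d]$ of at least $d$ colors. Independently of $x$, choose uniformly random disjoint $k$-subsets $I_1,I_2,I_3$ of $\mathcal C$, and put $s_i=x_{I_i}$. For a face $\sigma\in X$ with color set $S$, let $Y_\sigma$ be the complex whose random triangle is $(s_1,s_2,s_3)$ conditioned on $x_S=\sigma$. We write $\err_\sigma$ and $\dist_\sigma$ for error and distance in $Y_\sigma$. Two cases matter in the end.
\begin{itemize}
\item If $\mathcal C=[d]$, then $Y_\emptyset$ is $F^rX$.
\item If $r=0$ and $\mathcal C$ omits just the color of a vertex $v$, then $Y_{\{v\}}$ is the link $X_v$.
\end{itemize}
In general the faces $s_i$ may meet $\sigma$. This is convenient, because for every color $a$ it gives the exact identity
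\begin{equation}\label{eq:avg}
\err_\sigma(f)=\E\bigl[\err_{\sigma\cup\{x_a\}}(f)\bigm|x_S=\sigma\bigr].
\end{equation}

\paragraph{Roadmap.} Step 1 records the spectral properties of $Y_\sigma$ and the self-correction they imply. Step 2 explains how to forget one revealed vertex. Step 3 is the induction, which shows that $Y_{\{v\}}$ expands for every vertex $v$. We then forget the last vertex.

\subsection{Step 1: Correlation and self-correction}
\begin{lemma}[Correlation]\label{lem:corr}
$X$ is a $\frac1{\sqrt q-1}$-one-sided local spectral expander. Moreover, the following hold conditioned on any value of $x_S$, for any $S\subseteq[d]$.
\begin{enumerate}
\item $\rho(x_a;x_b)\leq\frac1{\sqrt q-1}$ for all colors $a\neq b$.
\item $\rho(s_1;(s_2,s_3))\leq\frac1{32}$ and $\rho(s_2;s_3\mid s_1)\leq\frac1{32}$.
\item $\Var\Pr[\mathcal E\mid x_a]\leq36k^2/q+3k/d$ for every color $a$ and every event $\mathcal E$ determined by $(s_1,s_2,s_3)$.
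\end{enumerate}
\end{lemma}

\begin{lemma}[Self-correction]\label{lem:self}
For every face $\sigma$ and cochain $f$, if $\dist_\sigma(f)\leq1/24$, then $\dist_\sigma(f)\leq14\err_\sigma(f)$.
\end{lemma}
These are proved in Sections~\ref{sec:corr} and~\ref{sec:self}.

\subsection{Step 2: Gluing}
Let $T\subseteq[d]$ contain at least three colors. Choose three distinct uniformly random colors from $T$, independently of everything else, and let $u_1,u_2,u_3$ be the vertices of $x$ with these colors. Let $Z^T_\sigma$ be the complex whose random triangle is $(u_1,u_2,u_3)$ conditioned on $x_S=\sigma$.

\begin{lemma}[Gluing]\label{lem:glue}
Suppose that every cochain $h$ on $Z^T_\sigma$ satisfies $\dist(h)\leq K\err(h)+\xi$. Then every cochain $f$ on $Y_\sigma$ satisfies
\[\dist_\sigma(f)\leq(37+108K)\E_{u_1}\bigl[\dist_{\sigma\cup\{u_1\}}(f)\bigr]+6\xi.\]
\end{lemma}

\begin{lemma}[Points, lines and planes]\label{lem:plp}
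Let $0\in S$, let $[a,a+m)$ be a bin of $S$, and let $L\geq1$ be an integer with $3L<m$. For $T=\{a+L,a+2L,a+3L\}$, every cochain $h$ on $Z^T_\sigma$ satisfies $\dist(h)\leq24\err(h)+\frac{72}{q-1}$.
\end{lemma}
These are proved in Sections~\ref{sec:glue} and~\ref{sec:plp}.

\subsection{Step 3: Induction on the bins}
\begin{proposition}\label{prop:links}
For every pool and every vertex $v$, the complex $Y_{\{v\}}$ is a $10^{-7}$-coboundary expander over $\Lambda$.
\end{proposition}
\begin{proof}
Rotate the colors so that $v$ has color $0$. Set
\[\theta=10^{-7},\qquad L=\Bigl\lfloor\frac d{300k^2}\Bigr\rfloor,\qquad\tau=\frac{\theta L}n\geq\frac\theta{400k^2}.\]
Call $S\subseteq[d]$ \emph{$j$-admissible} if $0\in S$, $\max S=jL$, and every bin other than the last bin $[jL,n)$ has at most $3L$ colors. In this case $\theta+j\tau\leq2\theta$. We prove by downward induction on $j$ that, for every face $\sigma$ whose color set $S$ is $j$-admissible and every cochain $f$,
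\begin{equation}\label{eq:ind}
\err_\sigma(f)\leq\theta+j\tau\quad\Longrightarrow\quad\dist_\sigma(f)\leq14\err_\sigma(f).
\end{equation}
The case $S=\{0\}$ gives the proposition, since a cochain with error above $\theta$ trivially has $\theta\dist(f)\leq\err(f)$.

So let $\err_\sigma(f)\leq\theta+j\tau$, and condition on $x_S=\sigma$ throughout. By Lemma~\ref{lem:self}, it suffices to show that $\dist_\sigma(f)\leq1/24$.

\medskip\noindent\textbf{Base case: $n-jL\leq3L$.} All bins have at most $3L$ colors. Let $o$ be a copy of $s_1$ that is independent of $(s_2,s_3)$, and let $I_0$ be its color set. Call a triple of color sets \emph{separated} if no bin meets both the first set and one of the other two. By a union bound over $2k^2$ pairs of colors, $(I_0,I_2,I_3)$ fails to be separated with probability at most $2k^2\cdot3L/d\leq1/50$.

The sets of a separated triple are disjoint, so such a triple is at least as likely to occur as $(I_1,I_2,I_3)$ as it is to occur as $(I_0,I_2,I_3)$. Given that the color sets form this triple, $(s_1,s_2,s_3)$ and $(o,s_2,s_3)$ have the same law, because the bins are independent (Fact~\ref{fact:bins}). Therefore
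\[\Pr[f(o,s_2)f(s_2,s_3)\neq f(o,s_3)]\leq\err_\sigma(f)+\tfrac1{50}\leq\tfrac1{24}.\]
Fix a value of $o$ for which this bound holds, and take $g(s)=f(o,s)$. This shows that $\dist_\sigma(f)\leq1/24$.

\medskip\noindent\textbf{Inductive step: $n-jL>3L$.} Let $T=\{(j+1)L,(j+2)L,(j+3)L\}$. For each $a\in T$, the set $S\cup\{a\}$ is $j'$-admissible for some $j'\geq j+1$. By \eqref{eq:avg}, Lemma~\ref{lem:corr}(3) and Chebyshev's inequality,
\[\Pr\bigl[\err_{\sigma\cup\{x_a\}}(f)>\theta+(j+1)\tau\bigr]\leq\frac{36k^2/q+3k/d}{\tau^2}\leq\frac{39}{10^{40}k^4}\cdot\frac{(400k^2)^2}{\theta^2}\leq\theta.\]
Outside this event the induction hypothesis \eqref{eq:ind} applies to $\sigma\cup\{x_a\}$, and inside it the distance is at most $1$. Using \eqref{eq:avg} again,
\[\E\bigl[\dist_{\sigma\cup\{x_a\}}(f)\bigr]\leq14\err_\sigma(f)+\theta\leq29\theta.\]
Lemma~\ref{lem:plp} applies to the last bin, so Lemma~\ref{lem:glue} gives
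\[\dist_\sigma(f)\leq(37+108\cdot24)\cdot29\theta+\frac{432}{q-1}<\frac1{24}.\qedhere\]
\end{proof}

\subsection{Proof of the main theorem}\label{sec:finish}
Assume now that $\Lambda$ has no element of order $p$.

We first use Proposition~\ref{prop:links} with $r=0$, taking as the pool all colors but that of $v$. It says that every vertex link $X_v$ is a $10^{-7}$-coboundary expander. By Lemma~\ref{lem:corr}, Theorem~\ref{thm:ltg} applies with $\lambda=1/(\sqrt q-1)$, and $10^{-14}/24-e\lambda\geq10^{-16}$. Together with Theorem~\ref{thm:vanish}, this gives $\dist(h)\leq10^{16}\err(h)$ for every cochain $h$ on $X$.

Next take the given $r$, with $\mathcal C=T=[d]$ and $\sigma=\emptyset$. Then $Y_\emptyset=F^rX$ and $Z^T_\emptyset=X$. By Lemma~\ref{lem:glue}, Proposition~\ref{prop:links} and \eqref{eq:avg}, every cochain $f$ on $F^rX$ satisfies
\[\dist(f)\leq(37+108\cdot10^{16})\cdot10^7\,\E_{u_1}\bigl[\err_{\{u_1\}}(f)\bigr]\leq10^{26}\err(f).\]
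This is the claimed expansion. Lemmas~\ref{lem:plur} and~\ref{lem:corr}(2) also show that every labeling $\phi$ of the vertices of $F^rX$ is within distance $3\Pr[\phi(s_1)\neq\phi(s_2)]$ of a constant, that is, $h^0\geq1/3$. For $m<p$, the group $\mathrm{Sym}_m$ has no element of order $p$.

Finally, $|H_i|=|\Unip_n|=q^{d(d+1)/2}$ and $\bigcap_iH_i=1$. So each vertex lies in $q^{d(d+1)/2}$ top faces, and the number of vertices tends to infinity with $\deg Q$. Local spectral expansion is part of Lemma~\ref{lem:corr}. \qed

\section{The correlation lemma}\label{sec:corr}
We first bound the correlation of two vertices, and then pass to sets of vertices.

\begin{proof}[Proof of Lemma~\ref{lem:corr}(1)]
Put $\lambda=q^{-1/2}$. Suppose first that $S\neq\emptyset$, and rotate so that $0\in S$. We show that $\rho(x_a;x_b)\leq\lambda$. By Fact~\ref{fact:bins}, the two vertices are independent unless they are $V_i\subset V_j$ in a common bin, with $0<i<j<m$. In that case, split the $m$ coordinates into blocks of sizes $i$, $j-i$ and $m-j$. For independent uniform matrices $A,B,C$ we have
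\[V_i=\operatorname{rowspan}\begin{pmatrix}I&A&B\end{pmatrix},\qquad V_j=\operatorname{rowspan}\begin{pmatrix}I&0&B-AC\\0&I&C\end{pmatrix}.\]
The walk $V_i\to V_j\to V_i'$ therefore adds $(D,DC)$ to $(A,B)$, where $D$ and $C$ are uniform and independent. This is a Cayley walk on an abelian group. Fix a nontrivial additive character $\chi$ of $\F_q$. The eigenvalue indexed by a pair of matrices $(M,N)\neq(0,0)$ is
\[\E_{C,D}\chi\bigl(\langle M,D\rangle+\langle N,DC\rangle\bigr)=\Pr_C[M+NC^{\top}=0]\leq1/q,\]
since $NC^\top$ is uniform on a nonzero subspace when $N\neq0$, and the probability is $0$ when $N=0$.

Now let $S=\emptyset$. Let $\rho$ be the largest correlation between two colors, attained by functions $\phi(x_a),\psi(x_b)$ of variance $1$. Since $H_a$ and $H_b$ generate $G$, no nonconstant function of $x_a$ is also a function of $x_b$, so $\rho<1$. Take a third color $c$. Let $\alpha,\alpha'\leq\rho$ be the standard deviations of $\E[\phi\mid x_c]$ and $\E[\psi\mid x_c]$. By \eqref{eq:totalcov}, the previous case and Cauchy--Schwarz,
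\[\rho\leq\alpha\alpha'+\lambda\sqrt{(1-\alpha^2)(1-\alpha'^2)}\leq\alpha\alpha'+\lambda(1-\alpha\alpha')\leq\rho^2+\lambda(1-\rho^2).\]
Dividing $\rho-\rho^2\leq\lambda(1-\rho^2)$ by $1-\rho$ gives $\rho\leq\lambda/(1-\lambda)=1/(\sqrt q-1)$.
\end{proof}

\begin{claim}\label{claim:sets}
Suppose that any two of the random variables $W_1,\dots,W_N$ have correlation at most $\rho$, conditioned on any values of any subset of the others. Then $\rho(W_A;W_B\mid W_C)\leq|A||B|\rho$ for all disjoint index sets $A,B,C$.
\end{claim}
\begin{proof}
Induct on $|A|+|B|$. By symmetry we may assume that $|A|\geq2$. Pick $a\in A$, and apply \eqref{eq:totalcov} with $W=W_a$ to functions of $W_A$ and $W_B$ of variance $1$. By induction, the first term is at most $|B|\rho$. By induction and Cauchy--Schwarz, the second is at most $(|A|-1)|B|\rho$.
\end{proof}

\begin{proof}[Proof of the rest of Lemma~\ref{lem:corr}]
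Condition on $x_S$. Let $c,c'$ be distinct uniform colors from a set of $m\geq2$ colors, independent of $x$. Let $\phi(x_c),\psi(x_{c'})$ have variance $1$, and put $\bar\phi(c)=\E[\phi(x_c)\mid c]$ and $\bar\psi(c)=\E[\psi(x_c)\mid c]$. Applying \eqref{eq:totalcov} with $W=(c,c')$, and then item 1, we get
\begin{equation}\label{eq:randcol}
\Cov(\phi(x_c),\psi(x_{c'}))\leq-\frac{\Cov(\bar\phi(c),\bar\psi(c))}{m-1}+\frac1{\sqrt q-1}.
\end{equation}
For $\phi=\psi$ the first term is at most $0$. Drawing the colors from $[d]\setminus S$ then proves local spectral expansion.

For item 2, list the vertices of $s_1,s_2,s_3$ as $v_1,\dots,v_{3k}$, each face in random order. Conditioning on some of the $v_i$ enlarges $S$ and leaves $m\geq d-3k$ colors for the others. By \eqref{eq:randcol}, any two of the others have correlation at most $2/d+2/\sqrt q$. By Claim~\ref{claim:sets}, both correlations in item 2 are at most $2k^2(2/d+2/\sqrt q)\leq1/32$.

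For item 3, note that $\Pr[\mathcal E\mid x_a]$ is the average over $I_1,I_2,I_3$ of $\Pr[\mathcal E\mid I_1,I_2,I_3,x_a]$. Variance is convex, so it suffices to average the variances for fixed color sets. Their union $I$ contains $a$ with probability at most $3k/d$, and then the variance is at most $1$. Otherwise the variance is at most $\rho(x_I;x_a)^2\leq(6k/\sqrt q)^2$, by item 1 and Claim~\ref{claim:sets}.
\end{proof}

\section{The self-correction lemma}\label{sec:self}
The idea is that, in a nearly trivial cochain, most triangles with one nontrivial edge have no other, and so are violated.

\begin{proof}[Proof of Lemma~\ref{lem:self}]
Work in $Y_\sigma$, and write $\varepsilon=\err_\sigma(f)$ and $\eta=\dist_\sigma(f)$. Replacing $f(s,s')$ by $g(s)f(s,s')g(s')^{-1}$ changes neither number, so we may assume that $\Pr[f(s_1,s_2)\neq1]=\eta$. Put
\[\mu(s)=\Pr[f(s,s_2)\neq1\mid s_1=s],\qquad\text{so that}\qquad\E\mu(s_1)^2\leq\E\mu(s_1)=\eta.\]
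Given $s_1=s$, the identity is a most likely value of $f(s,s_2)$, since otherwise changing $g$ at $s$ alone would lower $\eta$. If $f(s,s_2)\neq f(s,s_3)$, then the triangle is violated or $f(s_2,s_3)\neq1$. So Lemmas~\ref{lem:plur} and~\ref{lem:corr}(2) give
\[\mu(s)\leq3\Pr[\text{the triangle is violated}\mid s_1=s]+3\Pr[f(s_2,s_3)\neq1\mid s_1=s].\]
Multiply by $\mu(s)\leq1$ and average. Both $\mu(s_1)$ and the indicator of $f(s_2,s_3)\neq1$ have mean $\eta$ and variance at most $\eta$. Since $\rho(s_1;(s_2,s_3))\leq1/32$, we get
\[\E\mu(s_1)^2\leq3\varepsilon+3\bigl(\eta^2+\eta/32\bigr).\]
A triangle with $f(s_1,s_2)\neq1$ is violated or has a second nontrivial edge. By symmetry, and since $\rho(s_2;s_3\mid s_1)\leq1/32$,
\begin{align*}
\eta&\leq\varepsilon+2\Pr[f(s_1,s_2)\neq1\text{ and }f(s_1,s_3)\neq1]\\
&\leq\varepsilon+2\bigl(\E\mu(s_1)^2+\eta/32\bigr)\leq7\varepsilon+6\eta^2+\eta/4.
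\end{align*}
For $\eta\leq1/24$ the right side is at most $7\varepsilon+\eta/2$, so $\eta\leq14\varepsilon$.
\end{proof}

\section{The gluing lemma}\label{sec:glue}
Two local solutions differ by an almost constant factor on their overlap. These factors form a cochain on $Z^T_\sigma$, and correcting it aligns the solutions.

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
All probabilities are conditioned on $x_S=\sigma$. For each vertex $u$ of $Z^T_\sigma$, choose $g_u:X(r)\to\Lambda$ attaining $\dist_{\sigma\cup\{u\}}(f)$. Let $\zeta=\E[\dist_{\sigma\cup\{u_1\}}(f)]$. This is the probability that $g_{u_1}$ fails to explain $(s_1,s_2)$, and likewise for $g_{u_2}$.

\medskip\noindent\textbf{Comparing the local solutions.} Put $D_{u,u'}(s)=g_u(s)g_{u'}(s)^{-1}$. If both $g_u$ and $g_{u'}$ explain $(s_1,s_2)$, then $D_{u,u'}(s_1)=D_{u,u'}(s_2)$. Hence $\Pr[D_{u_1,u_2}(s_1)\neq D_{u_1,u_2}(s_2)]\leq2\zeta$. For each edge $(u,u')$ of $Z^T_\sigma$, let $h(u,u')$ be a most likely value of $D_{u,u'}(s_1)$ in $Y_{\sigma\cup\{u,u'\}}$. Break ties so that $h(u',u)=h(u,u')^{-1}$. Lemmas~\ref{lem:plur} and~\ref{lem:corr}(2), applied in each $Y_{\sigma\cup\{u,u'\}}$, give
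\[\Pr[D_{u_1,u_2}(s_1)\neq h(u_1,u_2)]\leq6\zeta.\]
Since $D_{u_1,u_2}D_{u_2,u_3}D_{u_3,u_1}=1$ identically, a union bound shows that $\err(h)\leq18\zeta$.

\medskip\noindent\textbf{Aligning them.} By hypothesis, there is a function $\gamma$ with $\gamma(u_1)h(u_1,u_2)\gamma(u_2)^{-1}=1$ except with probability $18K\zeta+\xi$. Replace each $g_u$ by $\gamma(u)g_u$, which explains the same edges. Now
\[\Pr[g_{u_1}(s_1)\neq g_{u_2}(s_1)]\leq(6+18K)\zeta+\xi.\]

\noindent\textbf{Taking a vote.} Fix distinct colors $a,b\in T$. Let $g(s)$ be a most likely value of $g_{x_a}(s)$ given $s_1=s$. Conditioning on $s_1$ only reveals more vertices of $x$, so Lemmas~\ref{lem:plur} and~\ref{lem:corr}(1) give
\[\Pr[g(s_1)\neq g_{x_a}(s_1)]\leq3\Pr[g_{x_a}(s_1)\neq g_{x_b}(s_1)].\]
The event $g(s_2)\neq g_{x_a}(s_2)$ has the same probability. Consequently
\[\dist_\sigma(f)\leq\Pr[g_{x_a}\text{ fails to explain }(s_1,s_2)]+6\Pr[g_{x_a}(s_1)\neq g_{x_b}(s_1)].\]
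Averaging over $a,b$ gives $\dist_\sigma(f)\leq\zeta+6\bigl((6+18K)\zeta+\xi\bigr)$, as claimed.
\end{proof}

\section{Points, lines and planes}\label{sec:plp}
\begin{proof}[Proof of Lemma~\ref{lem:plp}]
Call the subspaces of $\F_q^m$ of dimensions $L$, $2L$ and $3L$ \emph{points}, \emph{lines} and \emph{planes}. A \emph{flag} is a nested triple of these. By Fact~\ref{fact:bins}, a random triangle of $Z^T_\sigma$ is a uniform flag conditioned on its members being transversal, listed in random order.

Let $\kappa=1/(q-1)$. A uniform matrix with no more rows than columns fails to have full rank with probability at most $\sum_{i\geq1}q^{-i}=\kappa$. This has two consequences. First, $j$ independent uniform points inside a space of dimension at least $jL$ are in direct sum, except with probability $\kappa$. Second, a uniform flag is transversal except with probability $3\kappa$. So $h$, extended by $1$, violates a uniform flag with probability at most $\delta=\err(h)+3\kappa$.

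\medskip\noindent\textbf{Labeling the points.} Put $\phi(P,P')=h(P,P+P')\,h(P+P',P')$. Let $P_0,P_1,P_2$ be independent uniform points, and let $\Pi$ be their sum. Given that the sum is direct, each of the six flags $(P_i,P_i+P_j,\Pi)$ is uniform. If none of them is violated, then $\phi(P_i,P_j)=h(P_i,\Pi)h(\Pi,P_j)$ for all $i\neq j$. Hence $\phi(P_0,P_1)\phi(P_1,P_2)=\phi(P_0,P_2)$, except with probability $6\delta+\kappa\leq7\delta$. Fix a value of $P_0$ for which this bound holds, and put $g(P)=\phi(P_0,P)$. Then
\begin{equation}\label{eq:points}
g(P_1)h(P_1,P_1+P_2)=g(P_2)h(P_2,P_1+P_2)
\end{equation}
except with probability $7\delta$. For a uniform pair of points in direct sum, \eqref{eq:points} therefore fails with probability at most $7\delta+\kappa\leq8\delta$.

\medskip\noindent\textbf{Labeling the lines and planes.} Let $W$ be either a uniform line or a uniform plane, and let $P_1,P_2$ be independent uniform points inside $W$. They are in direct sum except with probability $\kappa$. Given that they are, $\mathrm{GL}_m$-invariance shows that they form a uniform such pair. Moreover, either $W=P_1+P_2$, or both $(P_i,P_1+P_2,W)$ are uniform flags. By \eqref{eq:points},
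\[\Pr[g(P_1)h(P_1,W)\neq g(P_2)h(P_2,W)]\leq\kappa+8\delta+2\delta\leq11\delta.\]
Let $g(W)$ be a most likely value of $g(P_1)h(P_1,W)$ given $W$. A sample misses a most likely value no more often than two independent samples differ. So $g$ explains $(P_1,W)$ except with probability $11\delta$.

Thus, except with probability $23\delta$, a uniform flag is not violated and $g$ explains both edges at its point. In that case $g$ explains the third edge too. Returning to transversal flags, we get $\dist(h)\leq23\delta+3\kappa\leq24\delta=24\err(h)+72\kappa$.
\end{proof}

\section{AI Methodology}
This paper, including its proofs, was written by an AI language model. It has not been refereed or formally verified.

\appendix
\section{Vanishing of the first cohomology}\label{app:vanish}
Nothing in this appendix is new; the strategy is that of \cite{KOW25,OV25}. Let $\tilde U_i,\tilde H_i\leq\SL_n(\F_q[t])$ be defined as in Section~\ref{sec:kms}, but without reducing modulo $Q$. Let $\Gamma$ be the group that the $\tilde U_i$ generate. We use three classical results.
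\begin{enumerate}
\item For $d\geq3$ and $q\geq5$, the group $\Gamma$ is the free product of the subgroups $\langle\tilde U_i,\tilde U_j\rangle$ amalgamated along their intersections \cite{Abr96,DM07}; see \cite[Proposition 3.8]{GV25}.
\item The coset complex of a group with respect to a family of subgroups is connected and simply connected if the group is their free product amalgamated along their intersections \cite[Theorem 2.4]{AH93}.
\item For a finite field $\F$ and $n\geq3$, the group $\SL_n(\F)$ is presented by the generators $e_{i,j}(a)$, $a\in\F$, and the Steinberg relations \cite[\S6]{Ste68}. These are $e_{i,j}(a)e_{i,j}(b)=e_{i,j}(a+b)$, $[e_{i,j}(a),e_{j,l}(b)]=e_{i,l}(ab)$ for $i\neq l$, and $[e_{i,j}(a),e_{i',j'}(b)]=1$ for $j\neq i'$, $i\neq j'$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Each $\langle\tilde U_i,\tilde U_j\rangle$ lies in some $\tilde H_l$, and each $\tilde H_l$ is generated by some of the $\tilde U_i$. So by the first result, $\Gamma$ is also the amalgam of the $\tilde H_l$, and by the second, its coset complex $\tilde X$ is simply connected. The matrices in $\bigcup_l\tilde H_l$ have entries of degree at most $1$, so reduction modulo $Q$ is injective on this union. Hence $\tilde X\to X$ is an isomorphism on links, and is a covering with deck group $N=\ker(\Gamma\to G)$. Thus $\pi_1(X)\cong N$. As $H^1(X,\Lambda)$ is the set of conjugacy classes of homomorphisms $\pi_1(X)\to\Lambda$, it suffices to show that $N$ is generated by elements of order $p$.

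Taking commutators of the generators shows that $\Gamma$ contains $e_{i,j}(a)$ for all $a\in\F_q[t]$ when $i<j$, and for all $a\in t\F_q[t]$ when $i>j$. Let $N'\leq N$ be the normal closure in $\Gamma$ of those among these matrices for which $Q$ divides $a$. It is generated by elements of order $p$. The image of $e_{i,j}(a)$ in $\Gamma/N'$ depends only on $a$ modulo $Q$, and every residue occurs because $t$ is invertible modulo $Q$. These images generate $\Gamma/N'$ and satisfy the Steinberg relations over $\F_q[t]/(Q)$. By the third result, $|\Gamma/N'|\leq|G|=|\Gamma/N|$. Hence $N'=N$.
\end{proof}

\end{document}
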